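\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exe}{Example}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\ol}{\mathcal O_L}
\newcommand{\rl}{R_{L,k}}
\newcommand{\linf}{L_{k,\infty}}
\newcommand{\m}{\mathfrak m}
\newcommand{\expe}{\exp_E}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\rk}{rank}

\title{The class formula for Anderson modules by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Demeslay's class formula for special $L$-values of Anderson modules.
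Both sides of the formula are computed from one exact sequence, by linear algebra.
\end{abstract}

\section{Introduction}

Fix a finite field $\fq$ and put $A := \fq[\theta]$ and $K := \fq(\theta)$.
The first special value attached to $A$ is Carlitz's
\[ \zeta_A(1) := \sum_{a \text{ monic}} \frac1a = \prod_{P \text{ prime}} \frac{P}{P-1} \in \fq((\theta^{-1})). \]
Each factor compares two operators on $A/PA$.
The numerator is the characteristic polynomial of $x \mapsto \theta x$.
The denominator is that of $x \mapsto \theta x + x^q$, the operator which defines the Carlitz module.

Taelman \cite{Tae12} formed such a product for any Drinfeld module over the integers of a finite extension of $K$, and proved that it equals a regulator times the characteristic polynomial of a \emph{class module}.
His proof has three parts: a theory of determinants of nuclear operators, a variant of Anderson's trace formula \cite{And00}, and a theorem on ratios of co-volumes.
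Fang \cite{Fan15} treated Anderson modules of any dimension by means of shtukas.
Demeslay \cite{Dem} then adapted Taelman's method to Anderson modules with constants in $\fq(t_1,\dots,t_s)$, and so obtained a class formula for the $L$-values of Pellarin \cite{Pel12}.

Other proofs were found in the course of replacing $A$ by more general coefficient rings, a question that we do not consider.
Mornev \cite{Mor18} uses shtuka cohomology.
Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT22} use Stark units, which come from a deformation of the module over a Tate algebra in a variable $z$.
Their approach has recently been simplified and extended by Caruso, Gazda and Lucas \cite{CGL26}, who first show that the deformed units form a projective lattice over $A[z]$, using among other things the Quillen--Suslin theorem.

In this paper, we prove Demeslay's theorem \cite[theorem 2.7]{Dem} in full, over an arbitrary field of constants (theorem \ref{thm-cnf}).
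We let the Anderson module act on the first $m$ digits at infinity and discard the other digits.
This gives a finite matrix, with reversed characteristic polynomial $P_m$.
The exponential map places this matrix in a four-term exact sequence (proposition \ref{prop-key}), which we use twice.
For the exponential itself, it shows that $P_m$ tends to the regulator times the class module term.
For the formal exponential modulo a power of $z$, it shows that $P_m$ tends to the Euler product.
The convergence of the product and the finiteness properties of units and classes are obtained on the way.
We need no infinite determinant, trace formula, completion at a finite place or Tate algebra.
Apart from textbook algebra, no result is quoted in the proof.

Several ideas are borrowed.
The plan of comparing both sides with one determinant is Taelman's, as are tangency to the identity and the approximation of a lattice by commensurable ones \cite{Tae12}.
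The use of the scalar $\theta^{q^n}$ in section \ref{sec-andmod} follows \cite{Fan15} and \cite{Dem}.
The variable $z$ is due to Angl\`es and Tavares Ribeiro \cite{AT17}.
The idea of replacing the ring of integers by a highly divisible ideal, so that the deformed problem becomes trivial to high order in $z$, comes from \cite{ANT22}; see also \cite{CGL26}.
What we believe to be new is proposition \ref{prop-key}, and the observation that it replaces both the trace formula and the co-volume theorem.

\section{Anderson modules and class formula}

\subsection{Determinants and lattices} \label{sec-lattices}

Let $S$ be a non-zero commutative ring and $T$ an indeterminate.
For $x \in S((T^{-1}))^d$, let $\deg x$ be the largest exponent of $T$ occurring in $x$, with $\deg 0 = -\infty$.
This makes $S((T^{-1}))^d$ a complete ultrametric space, and the determinant $\det(x_1,\dots,x_d)$ of $d$ vectors is continuous.
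A Laurent series is \emph{monic} if its leading coefficient is $1$.

If $\psi$ is an endomorphism of a finite free $S$-module $X$, we write
\[ \chi(\psi \mid X) := \det(1 - T^{-1}\psi \mid X) \in 1 + T^{-1}S[T^{-1}]. \]
When $X$ is viewed as an $S[T]$-module through $\psi$, we also write $[X] := T^{\rk X}\chi(\psi \mid X)$ for the characteristic polynomial.
Both are multiplicative in exact sequences.
The matrix $T - \psi$ presents $X$ over $S[T]$, and the Fitting ideal does not depend on the presentation \cite[section 20.2]{Eis}.
Hence:
\begin{equation} \label{eqn-fitting}
 \text{if } X \simeq S[T]^d/\langle y_1,\dots,y_d \rangle, \text{ then } [X] \text{ and } \det(y_1,\dots,y_d) \text{ generate the same ideal of } S[T].
\end{equation}
In particular, these two polynomials are equal if the second one is monic.

\begin{defi}
 Let $k$ be a field.
 A \emph{lattice} in a finite dimensional $k((T^{-1}))$-vector space is the $k[T]$-span of a basis.
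 For lattices $M_1$ and $M_2$, the determinant of a basis of $M_2$ with respect to a basis of $M_1$ is well defined up to $k^\times$, and $[M_1 : M_2]$ is its monic representative.
\end{defi}

\subsection{Anderson modules and their exponential} \label{sec-andmod}

Let $k$ be any field containing $\fq$.
Let $L/K$ be a finite extension, and $\ol$ the integral closure of $A$ in $L$, which is a finite free $A$-module.
Put
\[ \rl := k \otimes_{\fq} \ol \ \subseteq\ \linf := L \otimes_K k((\theta^{-1})). \]
Let $\tau$ be the $k$-algebra endomorphism of $\linf$ sending $x \otimes g(\theta)$ to $x^q \otimes g(\theta^q)$.
For $k = \fq(t_1,\dots,t_s)$, these rings are the $R_{L,s}$ and $L_{s,\infty}$ of \cite{Dem}.

Let $v_\infty$ be the valuation of $k((\theta^{-1}))$ with $v_\infty(\theta) = -1$.
Fix an $A$-basis of $\ol$, and for $x \in \linf$ let $v_0(x)$ be the least valuation of a coordinate of $x$.
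There is a constant $c \geq 0$ with $v_0(xy) \geq v_0(x) + v_0(y) - c$ and $v_0(\tau x) \geq q v_0(x) - c$.
So $v := v_0 - c$ satisfies
\[ v(xy) \geq v(x) + v(y), \qquad v(\tau x) \geq q\,v(x), \qquad v(gx) = v_\infty(g) + v(x) \ \text{ for } g \in k((\theta^{-1})). \]
For a vector or a matrix, $v$ is the minimum over the entries.

\begin{defi}
 An \emph{Anderson module} $E$ over $\rl$ is given by an operator
 \[ \phi = A_0 + A_1\tau + \cdots + A_r\tau^r, \qquad r \geq 1, \quad A_j \in M_n(\rl), \quad (A_0 - \theta I_n)^n = 0. \]
 If $X$ is $\rl$, $\linf$ or the quotient of $\rl$ by an ideal of $\ol$, then $E(X)$ and $\lie(E)(X)$ are the $k[T]$-modules $X^n$ on which $T$ acts by $\phi$ and by $A_0$ respectively.
\end{defi}

In \cite{Dem}, the variable $T$ is also called $\theta$.
We use two letters because $T$ does not act as the scalar $\theta$.
Throughout, we abbreviate
\[ M := \lie(E)(\rl), \qquad V := \lie(E)(\linf), \qquad Q := q^n. \]
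As $Q \geq n$ is a power of the characteristic, $A_0^Q = \theta^Q I_n$.

\begin{lem} \label{lem-lie}
 The action of $k[T]$ on $V$ extends continuously to $k((T^{-1}))$, and $M$ is a lattice in $V$.
 If a basis of $M$ is used to identify $M \subseteq V$ with $k[T]^d \subseteq k((T^{-1}))^d$, then $\deg x + v(x)$ is bounded on $V \setminus \{0\}$.
\end{lem}
\begin{proof}
 Since $T^Q$ acts as $\theta^Q$, the module $M$ is finite free over $k[T^Q]$, and
 \[ V = M \otimes_{k[T^Q]} k((T^{-Q})) = M \otimes_{k[T]} k((T^{-1})). \]
 Every non-zero $a \in k[T]$ divides $a^Q \in k[T^Q]$.
 So $M$ is torsion-free over $k[T]$, hence finite free.
 Finally, $v$ and $-\deg$ define two norms on the finite dimensional vector space $V$ over the complete field $k((T^{-Q})) = k((\theta^{-Q}))$, and two such norms are equivalent.
\end{proof}

We fix this identification from now on.
The next statement goes back to Anderson \cite{And86}.
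We include a proof because we need to know the denominators.

\begin{prop} \label{prop-exp}
 There is a unique series $\expe = \sum_{j \geq 0} e_j\tau^j$ with $e_0 = I_n$ and $\expe A_0 = \phi \expe$.
 It converges on $V$, and:
 \begin{enumerate}
  \item each $e_j$ lies in $f^{-1}M_n(\rl)$ for some non-zero $f \in A$;
  \item for each $N \geq 1$, if $\deg x$ is small enough, then $\deg(e_j\tau^j x) \leq \deg x - N$ for all $j \geq 1$.
 \end{enumerate}
\end{prop}
\begin{proof}
 Write $\phi^Q = \theta^Q + \sum_{i=1}^{rQ} A_i'\tau^i$.
 The equation $e\,\theta^Q = \phi^Q e$ for a series $e = \sum e_j\tau^j$ reads
 \[ (\theta^{Qq^j} - \theta^Q)\, e_j = \sum_{1 \leq i \leq \min(j,rQ)} A_i'\, \tau^i(e_{j-i}) \qquad (j \geq 1). \]
 So a solution is determined by its constant term, which gives uniqueness.
 The solution $e$ with $e_0 = I_n$ satisfies (1).
 Moreover $eA_0 - \phi e$ is a solution with constant term $0$, so it vanishes.

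 Put $w_j := v(e_j)/q^j$.
 The recursion gives $w_j \geq 1 + \min(w_{j-1},\dots,w_{j-rQ})$ for large $j$, so $w_j \to +\infty$.
 As $v(e_j\tau^j x) \geq q^j(w_j + v(x))$, the series converges everywhere.
 With $w := \inf_j w_j$, we also get $v(e_j\tau^j x) \geq q(w + v(x))$ whenever $j \geq 1$ and $v(x) \geq -w$.
 By lemma \ref{lem-lie}, this implies (2).
\end{proof}

\subsection{The class formula}

The map $\expe \colon V \to E(\linf)$ is $k[T]$-linear.
The \emph{module of units} and the \emph{class module} are
\[ U := \expe^{-1}(E(\rl)) \subseteq V, \qquad H := \frac{E(\linf)}{E(\rl) + \expe(V)}. \]
Here is the result to be proved.

\begin{thm}[Demeslay] \label{thm-cnf}
 For every Anderson module $E$ over $\rl$, the module $U$ is a lattice in $V$ and $H$ has finite dimension over $k$.
 The product over the maximal ideals $\m$ of $\ol$
 \[ L(E/\rl) := \prod_{\m} \frac{[\lie(E)(\rl/\m\rl)]}{[E(\rl/\m\rl)]} \]
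 converges in $k((T^{-1}))$, in any order, and
 \[ L(E/\rl) = [\lie(E)(\rl) : U]\,[H]. \]
\end{thm}

\section{Proof of the class formula}

\subsection{An exact sequence} \label{sec-key}

This subsection is pure linear algebra.
Let $S$ be a non-zero commutative ring and $W := S((T^{-1}))^d$.
For $m \geq 0$, we have $W = \Lambda_m \oplus B_m$, where
\[ \Lambda_m := T^{-m}S[T]^d \quad \text{and} \quad B_m := \{ x \in W \mid \deg x < -m \}. \]
The projection $p_m \colon W \to \Lambda_m$ along $B_m$ is the \emph{truncation}.
An $S$-linear map $e \colon W \to W$ is \emph{infinitely tangent to the identity} if, for each $N \geq 1$, we have $\deg(ex - x) \leq \deg x - N$ as soon as $\deg x$ is small enough.

\begin{prop} \label{prop-key}
 Let $e$ and $\psi$ be $S$-linear endomorphisms of $W$ such that $eT = \psi e$ and $e$ is infinitely tangent to the identity.
 Let $Y$ be an $S[T]$-submodule of $S[T]^d$ with $\psi(Y) \subseteq Y$.
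 For all large $m$, there is an exact sequence of $S[T]$-modules
 \[ 0 \longrightarrow e^{-1}(Y) \stackrel{\rho_m}{\longrightarrow} \Lambda_m \longrightarrow \Lambda_m/Y \longrightarrow W/(Y + eW) \longrightarrow 0, \]
 where $T$ acts by multiplication on the first two terms, by $p_m\psi$ on the third and by $\psi$ on the fourth.
 Moreover, $\rho_m(u) \to u$ as $m \to \infty$, for every $u \in e^{-1}(Y)$.
\end{prop}
\begin{proof}
 Let $N \geq 1$, and let $m$ be so large that
 \begin{equation} \label{eqn-tangent}
  \deg(ex - x) \leq \deg x - N \quad \text{whenever } \deg x < N - m.
 \end{equation}
 We drop the index $m$.
 The maps constructed below do not depend on $N$.

 \smallskip\noindent\emph{Step 1: the sequence, with another module in place of $\Lambda$.}
 By \eqref{eqn-tangent}, $e$ restricts to a degree-preserving bijection of $B$, with inverse $\sum_{i \geq 0}(1-e)^i$.
 Hence $C := e^{-1}(\Lambda)$ is a complement of $B$ in $W$, and the projection $\pi \colon W \to C$ along $B$ satisfies $e\pi = pe$.
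 Let $T$ act on $C$ by $\pi T$.
 Then $e^{-1}(Y)$, which is stable under multiplication by $T$, is a submodule of $C$ with its usual action.
 Since $e\pi T = peT = p\psi e$, the map $e \colon C \to \Lambda/Y$ is $S[T]$-linear, and its kernel is $e^{-1}(Y)$.
 Since $eW = eC \oplus B$, its cokernel is $W/(Y + eW)$, on which $p\psi$ and $\psi$ induce the same map.
 We have obtained the exact sequence
 \begin{equation} \label{eqn-seqC}
  0 \longrightarrow e^{-1}(Y) \longrightarrow C \stackrel{e}{\longrightarrow} \Lambda/Y \longrightarrow W/(Y + eW) \longrightarrow 0.
 \end{equation}

 \smallskip\noindent\emph{Step 2: $C$ is close to $\Lambda$.}
 The map $\pi$ does not increase degrees, because it kills $B$ and is the identity modulo $B$.
 We claim that
 \begin{equation} \label{eqn-pi}
  \deg(\pi x - x) \leq \deg x - N \quad \text{for } x \in \Lambda.
 \end{equation}
 If $\deg x \geq N - m$, this holds because $x - \pi x \in B$.
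 Otherwise it follows from \eqref{eqn-tangent}, because $x - \pi x$ has the same degree as $e(x - \pi x) = (1-p)ex = (1-p)(ex - x)$.

 \smallskip\noindent\emph{Step 3: $C$ is isomorphic to $\Lambda$.}
 Let $b_1,\dots,b_d$ be the standard basis of $S[T]^d$.
 Let $\iota \colon \Lambda \to C$ be the $S[T]$-linear map which agrees with $\pi$ on the basis $T^{-m}b_1,\dots,T^{-m}b_d$ of $\Lambda$.
 Then
 \begin{equation} \label{eqn-iota}
  \deg(\iota x - x) \leq \deg x - N \quad \text{for } x \in \Lambda.
 \end{equation}
 Indeed, by $S$-linearity it is enough to treat $x = T^j b_i$ with $j \geq -m$.
 The case $j = -m$ is \eqref{eqn-pi}, and we pass from $x$ to $Tx$ by \eqref{eqn-pi} and the identity
 \[ \iota(Tx) - Tx = \pi T(\iota x - x) + (\pi Tx - Tx). \]
 By \eqref{eqn-iota}, $p\iota - 1$ lowers degrees in $\Lambda$, so it is locally nilpotent and $p\iota$ is bijective.
 The map $p \colon C \to \Lambda$ is bijective too, since $C$ is a complement of $B$.
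 So $\iota$ is an isomorphism.

 We now replace $C$ by $\Lambda$ in \eqref{eqn-seqC}, taking $\rho_m(u) := \iota^{-1}(u)$.
 By \eqref{eqn-iota}, $\iota$ preserves degrees and $\deg(\rho_m(u) - u) \leq \deg u - N$.
 As $N$ was arbitrary, $\rho_m(u) \to u$.
\end{proof}

\subsection{Units and classes}

We return to the Anderson module $E$ and to $M = k[T]^d \subseteq V = k((T^{-1}))^d$.
From now on, $\Lambda_m$ means $T^{-m}M$.
The $k$-vector space $\Lambda_m/M$ has dimension $md$, and we set
\[ P_m := \chi(p_m\phi \mid \Lambda_m/M) \in 1 + T^{-1}k[T^{-1}]. \]

\begin{prop} \label{prop-units}
 The module $U$ is a lattice, $H$ has finite dimension over $k$, and $P_m \to [M : U]\,[H]$.
\end{prop}
\begin{proof}
 By proposition \ref{prop-exp}(2), we may apply proposition \ref{prop-key} with $S = k$, $e = \expe$, $\psi = \phi$ and $Y = M$.
 For large $m$, it gives an exact sequence
 \[ 0 \longrightarrow \Lambda_m/\rho_m(U) \longrightarrow \Lambda_m/M \longrightarrow H \longrightarrow 0. \]
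 The middle term is finite dimensional, hence so are the other two.
 In particular, $U \simeq \rho_m(U)$ is free of rank $d$ over $k[T]$.
 Let $u_1,\dots,u_d$ be a basis of $U$.
 By \eqref{eqn-fitting}, $[\Lambda_m/\rho_m(U)]$ equals $T^{md}\det(\rho_m u_1,\dots,\rho_m u_d)$ up to $k^\times$, while the middle term has characteristic polynomial $T^{md}P_m$.
 Therefore
 \[ \det(\rho_m u_1,\dots,\rho_m u_d)\,[H] = c_m P_m \quad \text{with } c_m \in k^\times. \]
 The left side tends to $\det(u_1,\dots,u_d)\,[H]$.
 The right side has degree $0$ and leading coefficient $c_m$.
 So the limit is non-zero, which means that $U$ is a lattice, and $c_m$ is eventually equal to the leading coefficient of $\det(u_1,\dots,u_d)$.
 Dividing by this coefficient gives the result.
\end{proof}

\subsection{Euler factors}

Let $I$ be a non-zero ideal of $\ol$.
We have $\tau^j(IM) \subseteq I^2M$ for $j \geq 1$, so $IM$ is stable under every $A_j\tau^j$.
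Put
\[ L_I := \frac{\chi(A_0 \mid M/IM)}{\chi(\phi \mid M/IM)} \in 1 + T^{-1}k[[T^{-1}]]. \]
For a maximal ideal $\m$, this is the factor at $\m$ of $L(E/\rl)$.
The operators $\phi$ and $A_0$ agree on $\m^iM/\m^{i+1}M$ for $i \geq 1$, so $L_{\m^i} = L_\m$.
By the Chinese remainder theorem,
\begin{equation} \label{eqn-LI}
 L_I = \prod_{\m \supseteq I} L_\m.
\end{equation}

\begin{prop} \label{prop-euler}
 Let $N \geq 1$, and let $f \in A \setminus \{0\}$ be such that $fe_j \in M_n(\rl)$ for all $j < rN$.
 If $I \subseteq f\ol$ is a non-zero ideal, then $P_m \equiv L_I \pmod{T^{-N}}$ for all large $m$.
\end{prop}
\begin{proof}
 Let $S := k[z]/(z^{rN})$ and $Y := S \otimes_k IM$.
 On $W := S \otimes_k V = S((T^{-1}))^d$, consider the $S$-linear maps
 \[ \psi := \sum_{j=0}^r z^j A_j\tau^j \quad \text{and} \quad e := \sum_{j < rN} z^j e_j\tau^j. \]
 The relation $\expe A_0 = \phi\expe$, read in each degree in $\tau$, gives $eT = \psi e$.
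 By proposition \ref{prop-exp}(2), $e$ is infinitely tangent to the identity.
 For $1 \leq j < rN$, we have $\tau^j(IM) \subseteq I^2M \subseteq fIM$, so $e_j\tau^j$ preserves $IM$.
 Thus $e - 1$ preserves $Y$, and it is nilpotent, being divisible by $z$.
 Hence $e^{-1}(Y) = Y$ and $eW = W$.
 For large $m$, proposition \ref{prop-key} therefore gives an isomorphism of $S[T]$-modules
 \[ (S \otimes_k \Lambda_m)/\rho_m(Y) \simeq S \otimes_k (\Lambda_m/IM), \]
 where $T$ acts on the right by $p_m\psi$.

 Let $h := \dim_k M/IM$.
 By \eqref{eqn-fitting}, $IM$ has a $k[T]$-basis $y_1,\dots,y_d$ with determinant $T^h\chi(A_0 \mid M/IM)$.
 Since $\rho_m y_i \to y_i$, we have, for large $m$,
 \[ T^{-h}\det(\rho_m y_1,\dots,\rho_m y_d) \in \chi(A_0 \mid M/IM) + T^{-N}S[[T^{-1}]]. \]
 In particular, the polynomial $T^{md}\det(\rho_m y_1,\dots,\rho_m y_d)$ is monic.
 By \eqref{eqn-fitting} again, it is the characteristic polynomial of $p_m\psi$ on $S \otimes_k (\Lambda_m/IM)$, which is free of rank $md + h$ over $S$.
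 This proves that, in $k[z,T^{-1}]$,
 \[ \chi\Big( \sum_{j=0}^r z^j p_m A_j\tau^j \ \Big|\ k[z] \otimes_k (\Lambda_m/IM) \Big) \equiv \chi(A_0 \mid M/IM) \mod (z^{rN},\, T^{-N}). \]

 On the left, the coefficient of $T^{-i}$ is, up to sign, a sum of $i \times i$ minors of a matrix whose entries have degree at most $r$ in $z$.
 For $i < N$, its degree in $z$ is thus less than $rN$.
 So the congruence holds modulo $T^{-N}$ alone, and we may set $z = 1$:
 \[ \chi(p_m\phi \mid \Lambda_m/IM) \equiv \chi(A_0 \mid M/IM) \pmod{T^{-N}}. \]
 Since $p_m\phi = \phi$ on $M$, the left side is $\chi(\phi \mid M/IM)\,P_m$.
 The proposition follows.
\end{proof}

\subsection{Proof of theorem \ref{thm-cnf}}

The assertions on $U$ and $H$ are in proposition \ref{prop-units}.
Let $N \geq 1$, and choose $f$ as in proposition \ref{prop-euler}, which is possible by proposition \ref{prop-exp}(1).
Let $\Sigma$ be any finite set of maximal ideals of $\ol$ which includes those containing $f$, and put $I := f\prod_{\m \in \Sigma}\m$.
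By \eqref{eqn-LI} and propositions \ref{prop-euler} and \ref{prop-units}, we have, for large $m$,
\[ \prod_{\m \in \Sigma} L_\m = L_I \equiv P_m \equiv [M : U]\,[H] \pmod{T^{-N}}. \]
As $N$ is arbitrary, the Euler product converges, in any order, to $[M : U]\,[H]$. \qed

\section{Application}

The proof also gives the formula $L(E/\rl) = \lim_m P_m$, in which neither the primes nor the exponential appear.
Let us write it out for $L = K$, $n = 1$ and $\phi = \theta + \alpha\tau$, where $\alpha = \sum_l a_l\theta^l \in k[\theta]$ and $a_l := 0$ for $l < 0$.
Here we may identify $T$ with $\theta$.
The space $\Lambda_m/M$ has basis $\theta^{-1},\dots,\theta^{-m}$, and $\phi(\theta^{-j}) = \theta^{1-j} + \alpha\theta^{-qj}$.
Hence
\[ L(E/R_{K,k}) = \lim_{m \to \infty} \det\Big( \delta_{i,j} - \theta^{-1}\big(\delta_{i+1,j} + a_{qj-i}\big) \Big)_{1 \leq i,j \leq m}. \]
For $k = \fq(t_1,\dots,t_s)$ and $\alpha = (t_1 - \theta)\cdots(t_s - \theta)$, the left side is Pellarin's value $\sum_{a \text{ monic}} a(t_1)\cdots a(t_s)/a$, by \cite[section 4.2]{Dem}.

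\begin{exe}
 For $q = 2$ and $\alpha = 1$, we find $P_4 = 1 + \theta^{-2} + \theta^{-3}$.
 This agrees modulo $\theta^{-4}$ with $\zeta_A(1) = 1 + 1/(\theta^2 + \theta) + \cdots$.
\end{exe}

\end{document}
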